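\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fU}{\mathfrak U}
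\newcommand{\fH}{\mathfrak H}
\newcommand{\p}{\mathfrak p}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Rank 2 sheaves and abelian schemes]{Rank 2 sheaves and abelian schemes: traces of slowly growing degree and finite local monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\bL$ be a geometrically irreducible rank $2$ lisse $\Ql$-sheaf with cyclotomic determinant on a curve over a number field. Krishnamoorthy, Yang and Zuo proved that $\bL$ comes from an abelian scheme if its Frobenius traces lie in one number field and some local monodromy is infinite. We weaken each hypothesis. In place of the first, it is enough that the trace has degree at most $(\log q_x)^{1/11}$ at a set of closed points $x$ of positive upper density, where $q_x$ is the norm of $x$. In place of the second, it is enough to have an indecomposability condition that allows finite monodromy, such as non-scalar monodromy at a real point. Up to a twist, both hypotheses can be weakened at once. The main step is an effective theorem on lifting families of abelian varieties to characteristic zero.
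\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All of our results concern the following situation.

\begin{setup}\label{setup}
Let $X$ be a smooth projective geometrically connected curve over a number field $K$. Let $D\subset X$ be a reduced divisor, possibly empty, and put $U=X\setminus D$. Let $\bL$ be a geometrically irreducible rank $2$ lisse $\Ql$-sheaf on $U$ that extends to a lisse sheaf $\cL$ on a model $\fU$ over $\cO_K[1/N]$. We enlarge $N$ freely. In particular $2\ell\mid N$, and $(X,D)$ has good reduction outside $N$.

For a closed point $x$ of $\fU$, let $q_x$ be the size of its residue field, let $F_x$ be the Frobenius acting on $\cL$, and put
\[u_x=\tr(F_x)^2/\det(F_x).\]
Closed points are ordered by $q_x$ when we speak of density. By the work of Drinfeld and Lafforgue \cite{Laf}, the $u_x$ with $x$ above a given prime $\p$ of $K$ generate a number field. Its degree is denoted by $h_\p$.
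\end{setup}

We say that $\bL$ has \emph{cyclotomic determinant} if $\det\bL\cong\Ql(-1)$. In that case $u_x=\tr(F_x)^2/q_x$. We say that $\bL$ \emph{comes from an abelian scheme} if it is a summand of $R^1f_*\Ql$ for an abelian scheme $f\colon A\to U$. Consider two conditions.
\begin{itemize}
\item[(T)] All the traces $\tr(F_x)$ lie in one number field.
\item[(M)] The geometric local monodromy at some point of $D$ is infinite.
\end{itemize}
The following theorem extends the case of rational traces, which is due to Snowden and Tsimerman \cite{ST}.

\begin{theorem}[Krishnamoorthy--Yang--Zuo \cite{KYZ}]\label{thm:KYZ}
If $\bL$ has cyclotomic determinant and satisfies \textup{(T)} and \textup{(M)}, then it comes from an abelian scheme.
\end{theorem}

We work with two weaker conditions.
\begin{itemize}
\item[(T$'$)] The closed points $x$ with $[\Q(u_x):\Q]\le(\log q_x)^{1/11}$ have positive upper density.
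\item[(M$'$)] At some closed point $y\in D$ the geometric local monodromy is not scalar, and the representation of the full decomposition group, that is, of the absolute Galois group of $K(y)((z))$, is indecomposable.
\end{itemize}

\begin{theorem}\label{thm:main}
In Setup \ref{setup}, let $\bL$ have cyclotomic determinant. Suppose that it satisfies \textup{(T$'$)} and \textup{(M)}, or that it satisfies \textup{(T)} and \textup{(M$'$)}. Then $\bL$ comes from an abelian scheme.
\end{theorem}

Nothing is assumed about $K$ or about the residual representation. The second alternative applies to sheaves with potentially good reduction everywhere, and its proof also reaches some proper curves.

\begin{corollary}\label{cor:real}
Let $\bL$ have cyclotomic determinant and satisfy \textup{(T)}. It comes from an abelian scheme in each of the following cases.
\begin{enumerate}
\item The local monodromy is not scalar at some $y\in D$ such that the only roots of unity in $K(y)$ are $\pm1$.
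\item The curve $U=X$ is proper of genus $2$ and has a Weierstrass point $y$ such that $K(y)$ contains no CM field.
\end{enumerate}
Both conditions on $K(y)$ hold if it has a real embedding.
\end{corollary}

These results follow from a local-to-global statement in which the determinant is arbitrary.

\begin{definition}
A prime $\p$ is \emph{abelian} if, over some finite separable extension of the function field of $\fU_\p$, a character twist of $\cL$ with determinant $\Ql(-1)$ occurs in $H^1$ of an abelian variety.
\end{definition}

Under (M), all but finitely many primes are abelian. Under (M$'$), a positive proportion of them are (Lemma \ref{lem:primes}).

\begin{theorem}\label{thm:general}
In Setup \ref{setup}, assume one of the following.
\begin{enumerate}
\item[(a)] Infinitely many abelian primes $\p$ satisfy $h_\p\le(\log\log p)^{1/11}$, where $p$ is the residue characteristic.
\item[(b)] The closed points $x$ that lie above abelian primes and satisfy $[\Q(u_x):\Q]\le(\log q_x)^{1/11}$ have positive upper density.
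\end{enumerate}
Then there are a finite extension $K'/K$ and a character $\chi$ of $\mathrm{Gal}(\bar K/K')$ such that $\bL\otimes\chi$ comes from an abelian scheme over $U_{K'}$.
\end{theorem}

\begin{remark}
The relative Fontaine--Mazur conjecture \cite{LZ} leads one to expect this conclusion with no hypothesis on traces or monodromy. We do not prove that. We cannot show that the degrees $h_\p$ are small, and we cannot produce abelian primes for a general sheaf on a proper curve. What we do show is that a counterexample satisfying (M) would have traces of degree greater than $(\log q_x)^{1/11}$ at a set of closed points of density one. The exponent has not been optimized.
\end{remark}

\begin{remark}[Earlier arguments]
The proofs in \cite{ST,KYZ} use Drinfeld's work to obtain abelian schemes modulo many primes. They bound the Hodge degree after an isogeny, and then use that a scheme of finite type with points in infinitely many characteristics has a point in characteristic zero. We follow this outline. It also underlies the rank $3$ results of Krishnamoorthy and Lam \cite{KL} and Lam's finiteness theorems for trace fields \cite{Lam}. In these works the dimension is fixed while $p$ varies. The uniform degree bound of \cite{KYZ} requires $p$ to split completely in the trace field, and the bound of \cite{Lam} for unramified $p$ depends on $p$.
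\end{remark}

\begin{remark}[Outline of the proof]
There are three steps.
\begin{enumerate}
\item An abelian prime gives an abelian scheme of dimension $g=O(h_\p)$. We have no control over the splitting of $p$, so we bound its de Rham bundle by an argument on the Bruhat--Tits tree. To treat (M$'$) we use the supercuspidal case of Drinfeld's construction.
\item A map from a curve to a theta embedding of the Siegel moduli space has exponentially many coefficients in terms of $g$. We record instead its value at one point and its Gauss--Manin connection, which takes $O(g^4)$ parameters. That the solution of the resulting differential equation be algebraic of bounded degree is a closed condition, defining a scheme $\cH$.
\item Fourier expansions bound the arithmetic volume of the ambient space of $\cH$, and hence the primes at which $\cH$ has a vertical component. These divide an integer $\Delta_g$ with $\log\Delta_g\le\exp(O(g^{10}))$. At all other primes the family lifts.
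\end{enumerate}
\end{remark}

Implied constants depend on $(U,\bL)$ and on auxiliary choices made once. They never depend on $g$ or $\p$.

\section{Drinfeld's modular curves and some consequences}\label{sec:Drinfeld}

\begin{theorem}[Drinfeld]\label{thm:Drinfeld}
Let $F$ be a global field of characteristic $p\ne\ell$. Let $\rho$ be an irreducible two-dimensional $\Ql$-representation of its Galois group, unramified almost everywhere, such that $(\det\rho)(1)$ has finite order. Suppose that at some place $\infty$ either inertia acts non-semisimply or the decomposition group acts irreducibly. Then $\rho$ occurs in $H^1$ of an abelian variety over $F$.
\end{theorem}

Indeed, $\rho$ corresponds to a cuspidal representation that is special or supercuspidal at $\infty$ \cite{Laf}. Drinfeld realizes the associated Galois representations in the Jacobians of his modular curves \cite{Dr1} and of their coverings with level structure at $\infty$ \cite{Dr2}. See also \cite{Fl} for these coverings.

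The sheaf $\cL$ is tame along the boundary, and its geometric monodromy is the same on all fibres of $\fU$ \cite[XIII]{SGA1}. The local monodromy is quasi-unipotent. By \cite[1.3.9]{WeilII}, the geometric monodromy group is finite or has identity component $\mathrm{SL}_2$. We will also use that companions exist and are pure \cite{Laf}, that they have matching local monodromy \cite[9.8]{De73}, and that they have isomorphic connected monodromy groups \cite{Chin}.

\begin{lemma}\label{lem:primes}
Under \textup{(M)} almost all primes are abelian. Under \textup{(M$'$)} the abelian primes have positive lower density.
\end{lemma}

\begin{proof}
Let $\gamma$ generate the local monodromy at $y\in D$. A prime $\mathfrak q\nmid N$ of $K(y)$ above $\p$ is a boundary point of $\fU_\p$. By tameness, the image of its decomposition group is topologically generated by $\gamma$ and a Frobenius element at $\mathfrak q$. If $\gamma$ is not semisimple, Theorem \ref{thm:Drinfeld} applies to a constant twist of $\cL|_{\fU_\p}$.

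Otherwise, under (M$'$), $\gamma$ has two distinct eigenlines. They are permuted by $\mathrm{Gal}(\bar K/K(y))$, and the action is non-trivial by indecomposability. By Chebotarev's theorem they are exchanged by Frobenius for half of the primes $\mathfrak q$. The decomposition group at such a $\mathfrak q$ acts irreducibly, so Theorem \ref{thm:Drinfeld} applies again.
\end{proof}

\emph{For the rest of this section the geometric monodromy is infinite.} The next lemma compares individual traces with the field generated by all of them.

\begin{lemma}\label{lem:average}
Let $q$ be the norm of $\p$. The average of $[\Q(u_x):\Q]^{-1}$ over $x\in\fU_\p(\mathbb F_q)$ is at most $h_\p^{-1}+O(q^{-1/36})$.
\end{lemma}

\begin{proof}
Of the $h_\p$ embeddings $\sigma$ into $\Ql$ of the field generated by the $u_x$, exactly $h_\p/[\Q(u_x):\Q]$ fix a given $u_x$. So it suffices to show, for $\sigma\ne\mathrm{id}$, that $\sigma u_x=u_x$ for a proportion $O(q^{-1/36})$ of the points.

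The projective representation of $\cL|_{\fU_\p}$ and its $\sigma$-companion are not conjugate. Their geometric images have trivial centralizer, so they are not geometrically conjugate either. By Goursat's lemma their joint geometric monodromy group is $\mathrm{PGL}_2^2$. Both are tame. Fix $\Ql\cong\CC$. By \cite{WeilII}, the character of a non-trivial irreducible representation $V$ of $\mathrm{SO}(3)^2$ has average $O(q^{-1/2}\dim V)$ on the Frobenius classes.

Let $u,u'\in[0,4]$ be the functions $1+\tr$ on the two factors, and put $\psi=(1-(u-u')^2/16)^j$. Then $0\le\psi\le1$, and $\psi=1$ where $u=u'$. The function $u$ lies in a given interval of length $\epsilon$ with Haar probability $O(\epsilon^{1/2})$, so $\int\psi=O(j^{-1/4})$. Moreover $\psi$ is a combination of $O(j^2)$ irreducible characters of dimension $O(j^2)$, with coefficients bounded by $1$. Its average on Frobenius classes is therefore $O(j^{-1/4}+j^4q^{-1/2})$. Take $j=\lceil q^{1/9}\rceil$.
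\end{proof}

We will use the logarithmic Dieudonn\'e crystal of a semistable abelian scheme on a curve \cite[\S\S4--5]{KT}, \cite[Appendix A]{KP}. It is locally free, has nilpotent residues, and is compatible with isogenies and duality. Its value $H$ on the complete curve, the \emph{logarithmic de Rham bundle}, extends $H^1_{\mathrm{dR}}$. In the principally polarized case $H$ carries a symplectic pairing and is an extension of $\omega^\vee$ by the Hodge bundle $\omega$ of the N\'eron model. The following is proved in the appendix.

\begin{proposition}\label{prop:isogeny}
Let $k=\bar{\mathbb F}_p$ with $p>2$. Let $(C,Z)$ be a smooth projective pointed curve over $k$ that lifts to $W(k)$, and suppose that $\mu=\frac12\deg\Omega^1_C(Z)>0$. Let $A$ be an abelian scheme over $C\setminus Z$ with semistable reduction. Let $E\subset\mathrm{End}(A)\otimes\Q$ be a field of degree $\dim A$ such that, for each $v\mid p$, the $v$-part of $A[p^\infty]$ has dimension $[E_v:\Q_p]$. Then, after an isogeny, $H$ is a successive extension of rank $2$ bundles of degree $0$ all of whose line subbundles have degree at most $\mu$.
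\end{proposition}

Over a finite extension of $K$, choose a geometrically connected curve $U'$ with an \'etale map to $U$, such that on $U'$ the determinant of $\bL$ is geometrically trivial and every local monodromy is unipotent. Shrinking $U'$, choose also a finite \'etale map $t$ from $U'$ to the base change of
\[U_0=\mathrm{Spec}\,\Z[t,1/\delta(t)].\]
Here $\delta\in\Z[t]$ is squarefree of degree at least $2$, and after a change of coordinate $\delta(0)=1$. Spread these data out, enlarging $N$. Below, $k=\bar{\mathbb F}_p$ is a geometric residue field above $\p$.

A \emph{frame} of a principally polarized abelian scheme of dimension $g$ is a symplectic basis of $H^1_{\mathrm{dR}}$ whose first $g$ members span the Hodge bundle.

\begin{definition}
Let $C_0$ be a positive integer. A principally polarized abelian scheme of dimension $g$ over $U_{0,k}$ is \emph{$C_0$-bounded} if the following hold.
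\begin{enumerate}
\item On a finite cover $Y\to\mathbb P^1_k$ over which it is semistable, its Hodge bundle has degree at most $C_0g\deg(Y/\mathbb P^1)$.
\item It has a frame over $U_{0,k}$ in which the Gauss--Manin connection has matrix $\Omega(t)\,dt$, where all poles of $\Omega$ on $\mathbb P^1$ have order at most $C_0g^2$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:charp}
There is a constant $C_0$ such that, for every abelian prime $\p\nmid N$, the sheaf $t_*\cL$ on $U_{0,k}$ is a summand of $H^1$ of a $C_0$-bounded abelian scheme of dimension $g$, with $2\le g\le C_0h_\p$.
\end{lemma}

\begin{proof}
Over a large finite field $\mathbb F$, let $\cM$ be a constant twist of $\cL|_{U'_{\mathbb F}}$ with determinant $\Ql(-1)$. Two twists with this determinant differ by a quadratic character. Hence, by Weil restriction, $\cM$ occurs in $H^1$ of an abelian variety $A$ over $\mathbb F(U')$. Enlarging $\mathbb F$ and passing to a factor, we may assume that $A$ is simple and acquires no further endomorphisms over $k(U')$.

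Let $\mathrm{End}(A)\otimes\Q$ have dimension $m^2$ over its centre $E_0$. By Zarhin's isogeny theorem \cite[XII]{MB},
\[H^1(A,\Ql)=\bigoplus_{\sigma\colon E_0\to\Ql}\cM_\sigma^{\oplus m},\]
where the $\cM_\sigma$ are irreducible and pairwise non-isomorphic over every finite extension of $\mathbb F$. They are companions of $\cM$. Thus $A$ has good reduction on $U'$ and semistable reduction on its compactification $X'$. Since $\cM_\sigma^\vee(-1)\cong\cM_\sigma$, the Rosati involution is trivial on $E_0$. So $E_0$ is totally real and $m\le2$.

The adjoint of $\cM_\sigma$ is determined by the numbers $\sigma(u_x)$, so at most $h_\p$ adjoints occur. Distinct $\cM_\sigma$ with the same adjoint differ by a geometrically non-trivial quadratic character. Therefore
\[\dim A=m[E_0:\Q]\le2\,|H^1(U'_k,\Z/2)|\,h_\p=O(h_\p).\]

A maximal subfield $E$ of $\mathrm{End}(A)\otimes\Q$ satisfies the hypothesis of Proposition \ref{prop:isogeny}. Indeed, for a place $v\mid p$ of $E_0$, the $v$-part of $A[p^\infty]$ is isogenous to its dual, and if $v$ splits in $E$ then its two factors are isogenous. Apply the proposition and put $A_1=(A\times A^t)^4$, which has a principal polarization by Zarhin's trick. All subbundles of its logarithmic de Rham bundle $H$ have slope at most $\mu$. As $\deg\omega\ge0$, it follows that $\deg\omega$ and all Harder--Narasimhan slopes of $\omega$ are $O(\dim A_1)$.

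Let $B$ be the Weil restriction of $A_1$ along $t$, and let $g=\dim B$. On the Galois closure of $t$ it is a product of pullbacks of $A_1$, which gives (1).

For (2), choose $j=O(g)$ such that $H^1(X',\omega\otimes t^*\cO(j-1))$ and $H^1(X',\omega^\vee\otimes t^*\cO(j-1))$ vanish. Then $(t_*\omega)(j)$ and $(t_*\omega^\vee)(j)$ are sums of line bundles of non-negative degree. Hence $(t_*H)(j)$ has sections $e_1,\dots,e_{2g}$ that form a basis over $\mathbb A^1$, with the first $g$ spanning $t_*\omega$. The pairing for $B$ is the trace of the pairing on $H$. So $\langle e_a,e_b\rangle$ and $\langle\nabla e_a,e_b\rangle$ have poles of order $O(g)$. The Gram determinant is a polynomial of degree $O(g^2)$ and is invertible on $U_{0,k}$. Thus the inverse Gram matrix has poles of order $O(g^2)$.

Multiply the last $g$ vectors by the inverse of the off-diagonal Gram block, and then correct them by combinations of the first $g$ to make them isotropic. This produces a frame, with transition matrix having poles of order $O(g^2)$. The same bound follows for $\Omega$.
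\end{proof}

\section{The moduli spaces}\label{sec:moduli}

Fix $\delta$ and $C_0$, and let $g\ge2$. Let $M$ be Mumford's fine moduli scheme over $\Z[1/2]$ of abelian schemes with a symmetric theta structure of type $(8,\dots,8)$. We use the following facts \cite[\S6]{Mu}, \cite[V]{Ig}, \cite[I.5]{FC}.
\begin{itemize}
\item The map $M\to\mathcal A_g$ is finite \'etale of degree at most $16^{4g^2}$.
\item The theta null values $\theta_a$, for $a\in(\Z/8)^g$, define an immersion of $M$ in projective space. On $M$, the bundles $\cO(2)$ and $\det\omega$ differ by torsion.
\item We have $M(\CC)=\Gamma\backslash\fH_g$ with $\Gamma=\Gamma(8,16)$, and $\theta_a(\tau)=\sum_{n\equiv a\ (8)}\exp(\pi i\,{}^tn\tau n/8)$.
\end{itemize}
Fix an index $a_0$. Let $M_0\subset M$ be the open set where $\theta_{a_0}\ne0$, and put $\phi_a=\theta_a/\theta_{a_0}$.

Let $\cB\to M_0$ be the scheme of frames modulo sign. It is smooth over $\Z[1/2]$ of relative dimension $r=2g^2+g$. For the universal frame $b$, write $\nabla b=b\Theta$. By the Kodaira--Spencer isomorphism, $\Theta$ identifies the tangent bundle of $\cB$ with $\mathfrak{sp}_{2g}\otimes\cO$. So each $\xi\in\mathfrak{sp}_{2g}$ gives a vector field $\partial_\xi$. Let $\xi_1,\dots,\xi_r$ be the standard integral basis, and write $\partial_i=\partial_{\xi_i}$. \emph{Derivatives} will mean iterated derivatives along the $\partial_i$. This is the setting of the higher Ramanujan equations of Movasati and Fonseca \cite{Fo}.

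Over $\fH_g$ there is a standard frame $(\boldsymbol\omega,\boldsymbol\eta)$ with $\nabla\boldsymbol\omega=2\pi i\,\boldsymbol\eta\,d\tau$ and $\nabla\boldsymbol\eta=0$. Every frame is obtained from it by right multiplication by
\[\begin{pmatrix}{}^tv^{-1}&0\\0&v\end{pmatrix}n(w),\qquad n(w)=\begin{pmatrix}1&w\\0&1\end{pmatrix},\]
with $v$ invertible and $w$ symmetric. Write $n(w)\xi n(w)^{-1}=\left(\begin{smallmatrix}*&\beta\\ \gamma&\alpha\end{smallmatrix}\right)$. The change of frame formula gives
\begin{equation}\label{eq:fields}
2\pi i\,\partial_\xi\tau=v\gamma\,{}^tv,\qquad\partial_\xi v=v\alpha,\qquad\partial_\xi w=\beta.
\end{equation}
An element $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ of $\mathrm{Sp}_{2g}(\Z)$ preserves these vector fields and sends $v$ to ${}^t(C\tau+D)^{-1}v$.

\begin{lemma}\label{lem:immersion}
The derivatives of order at most $2$ of the $\phi_a$ define an immersion of $\cB$ in affine space.
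\end{lemma}

\begin{proof}
The $\phi_a$ define an immersion of $M_0$, so we may work locally over $M_0$. Use coordinates $(v,w)$ relative to a local algebraic frame, and identify tangent vectors of $M_0$ with symmetric matrices. For $\xi=\left(\begin{smallmatrix}0&0\\ \gamma&0\end{smallmatrix}\right)$, the calculation behind \eqref{eq:fields} gives
\[\partial_\xi\phi_a=d\phi_a(v\gamma\,{}^tv),\qquad
\partial_\xi^2\phi_a=-2\,d\phi_a(v\gamma w\gamma\,{}^tv)+(\text{terms without }w).\]
The $d\phi_a$ span the cotangent bundle. So the first derivatives recover $\mathrm{Sym}^2v$, and $\mathrm{Sym}^2$ is an immersion on $\mathrm{GL}_g/\{\pm1\}$. The second derivatives with $\gamma=1$ then recover $w$.
\end{proof}

For $\kappa\ge1$, let $\cQ_\kappa$ be the space of $\Gamma$-invariant holomorphic functions of $(\tau,v,w)$ that are polynomials of degree at most $\kappa$ in $(v,w)$. Such a function has a Fourier expansion
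\[F=\sum_SF_S(v,w)\exp(\pi i\tr(S\tau)/8),\]
indexed by integral symmetric matrices $S$. We call $F$ \emph{integral} if all the $F_S$ have integer coefficients. For example,
\[f_a=\theta_a\theta_{a_0}^7\det(v)^4\in\cQ_{4g}\]
is integral, and $\phi_a=f_a/f_{a_0}$. By \eqref{eq:fields}, $16\partial_i$ maps $\cQ_\kappa$ to $\cQ_{\kappa+2}$ and preserves integrality. The next lemma adapts Siegel's argument for modular forms.

\begin{lemma}\label{lem:Sturm}
There is $\Lambda=\exp(O(g^2))$ such that every non-zero $F\in\cQ_\kappa$ has $F_S\ne0$ for some $S\ge0$ with $\tr S\le\Lambda\kappa$. In particular $\dim\cQ_\kappa\le(3\Lambda\kappa)^r$.
\end{lemma}

\begin{proof}
The $\partial/\partial w_{ij}$ are among the $\partial_\xi$. Applying them and taking a homogeneous part does not enlarge the Fourier support. So we may assume that $F$ is independent of $w$ and homogeneous in $v$. It is then a vector-valued Siegel modular form. By Koecher's principle, $F$ and its translates are supported on $S\ge0$. Let $\nu$ be the least trace in the support of $F$.

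Multiply together the translates of $F$ under $\mathrm{Sp}_{2g}(\Z)/\Gamma$ and the functions $\vartheta^8\det(v)^4$, where $\vartheta$ runs over the even theta constants with half-integral characteristics. The product $G$ is a non-zero vector-valued cusp form of level one. It is homogeneous in $v$ of degree $\kappa'\le\exp(O(g^2))\kappa$, and it is supported on $\tr S\ge\nu$.

On the invariant set $\{v\,{}^t\bar v=\mathrm{Im}\,\tau\}$, the function $|G|$ attains a maximum $\|G\|>0$. Let it do so at $(\tau_0,v_0)$, with $\tau_0$ in Siegel's fundamental domain. Minkowski reduction gives $\mathrm{Im}\,\tau_0\ge2\epsilon I$ with $\epsilon^{-1}=\exp(O(g^2))$. Let $z\in\CC$ have imaginary part $-\epsilon$, and put $Y=\mathrm{Im}(\tau_0+zI)$. Then $Y^{-1/2}v_0$ has operator norm at most $\sqrt2$. A polynomial on the unit ball of matrices attains its maximum modulus on the unitary group, so
\[|G(\tau_0+zI,v_0)|\le2^{\kappa'/2}\|G\|.\]
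Schwarz's lemma in the variable $e^{\pi iz/8}$ now gives $1\le e^{-\pi\epsilon\nu/8}2^{\kappa'/2}$. Hence $\nu\le\kappa'/\epsilon$. The last assertion follows because $(S,v,w)$ has $r$ coordinates.
\end{proof}

Put $s=C_0g^2$ and $d=16^{4g^2}C_0g$. Let $\cP$ be the product of $\cB$ with the affine space of matrices
\[\Omega=\delta(t)^{-s}\sum_{i=1}^r\Omega_i(t)\xi_i,\qquad\deg\Omega_i\le s(1+\deg\delta).\]
It is an integral scheme, smooth over $\Z[1/2]$ of relative dimension $n=O(g^4)$. For a function $F$ on $\cP\times U_0$, put
\[F^{[l]}=(\cD^lF)|_{t=0},\qquad\text{where}\quad\cD=\frac{\partial}{\partial t}+\delta^{-s}\sum_i\Omega_i\partial_i.\]
A \emph{trajectory} of a field-valued point $z=(b,\Omega)$ of $\cP$ is a formal arc $\gamma(t)$ in $\cB$ with $\gamma(0)=b$ and $\gamma^*\Theta=\Omega\,dt$. In characteristic zero there is exactly one. In every characteristic,
\begin{equation}\label{eq:Taylor}
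F^{[l]}(z)=l!\cdot\bigl(\text{coefficient of $t^l$ in }F(\gamma(t),\Omega,t)\bigr).
\end{equation}

\begin{lemma}\label{lem:mult}
There is an integer $T=\exp(O(g^6))$, with $T>4d^2$, having the following property. If a polynomial of degree at most $2d$ in $t$ and the $\phi_a$ vanishes to order $T$ on the trajectory of a point of $\cP(\CC)$, then it vanishes identically on that trajectory.
\end{lemma}

\begin{proof}
We use Gabrielov's theorem \cite{Ga}. It says that if a vector field of degree at most $e$ on $\CC^j$ is non-zero at a point, then a polynomial of degree at most $e$ vanishes on the trajectory through that point either identically or to order at most $(2je)^{O(j)}$.

Embed $\cB_\CC$ by the derivatives of order at most $3$ of the $\phi_a$, and let $V$ be its closure. Multiplication by $f_{a_0}^{4m}$ takes polynomials of degree at most $m$ on $V$ into $\cQ_{O(gm)}$. Lemma \ref{lem:Sturm} therefore bounds the Hilbert function of $V$, and gives $\deg V\le\exp(O(g^4))$.

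The initial point $b$ is a smooth point of $V$, by Lemma \ref{lem:immersion}. A general linear projection $x=(x_0,\dots,x_r)$ maps $V$ onto a hypersurface $R(x)=0$, isomorphically near $b$, with $\partial R/\partial x_0\ne0$ at $b$. By Lagrange interpolation along the fibres of $(x_1,\dots,x_r)$, each coordinate on $V$ is a polynomial in $x$ of degree at most $\deg V$ divided by $\partial R/\partial x_0$.

Choose local coordinates $y_1,\dots,y_r$ at $b$ among the derivatives of order at most $2$. The $\partial_iy_j$ are coordinates on $V$. The chain rule for the $y_j$ and the equation $\partial_iR=0$ form a linear system for the $\partial_ix_l$, invertible at $b$. By Cramer's rule these are rational functions of $x$ of degree $O(r\deg V)$, with a common denominator that is non-zero at $b$. After clearing denominators, $\cD$ and the given polynomial have degree $\exp(O(g^4))$ on $\CC^{r+2}$. Gabrielov's theorem gives the result.
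\end{proof}

\begin{definition}
For indeterminates $c=(c_a)$, put $\phi_c=\sum c_a\phi_a$. Form the matrix with entries
\[(t^i\phi_c^j)^{[l]},\qquad0\le i,j\le d,\quad0\le l<T,\]
with rows indexed by $(i,j)$ and columns by $l$. Its minors of size $(d+1)^2$ are polynomials in $c$. Let $\cH\subset\cP$ be the closed subscheme defined by their coefficients.
\end{definition}

\section{Lifting}\label{sec:lifting}

\begin{proposition}\label{prop:vertical}
The primes $p$ for which $\cH$ has an irreducible component of characteristic $p$ satisfy $\sum\log p\le\exp(O(g^{10}))$.
\end{proposition}

\begin{proof}
Let $F_0=1,F_1,\dots,F_J$ be the list consisting of $1$, the functions of Lemma \ref{lem:immersion}, the coordinates of $\Omega$, and the equations of $\cH$. Let $\mathcal K$ be the compact torus on which $\mathrm{Im}\,\tau=I$, the real part of $\tau$ is taken modulo $16$, and all coordinates of $(v,w,\Omega)$ have modulus $1$.

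\emph{Step 1: the size of the equations.} We claim that there are $\kappa=\exp(O(g^6))$ and a power $f$ of $16f_{a_0}$ with the following properties. We have $J+1\le e^\kappa$. Each $fF_j$ is a polynomial of degree at most $\kappa$ in $\Omega$ whose coefficients are integral elements of $\cQ_\kappa$. Finally, $|fF_j|\le e^\kappa$ on $\mathcal K$.

There are at most $2^T$ minors, each of degree $O(d^3)$ in $8^g$ variables, which bounds $J$. The functions $G_l=f_{a_0}^{d+l}\cD^l(t^i\phi_c^j)$ satisfy
\[G_{l+1}=f_{a_0}\cD G_l-(d+l)G_l\cD f_{a_0}.\]
So they are holomorphic, of degree $O(g(d+l))$ in $(v,w,\Omega)$. Since $\delta(0)=1$, the expansion of $16^lG_l$ in $t$ is integral.

On a neighbourhood of $\mathcal K\times\{|c_a|=1\}\times\{t=0\}$ of radius $\rho\asymp1/g$, the $f_a$, the $\cD f_a$ and the coefficients of $\cD$ are bounded by $\exp(O(g^2))$. Apply Cauchy's inequality at each step of the recursion, shrinking the radius by $\rho/T$. This gives $|G_l|\le(T\exp(O(g^2)))^{d+l}$ for $l<T$. Expanding the minors, and extracting coefficients in $c$ by Cauchy's formula, proves the claim for the equations of $\cH$. For the other $F_j$ it is immediate.

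\emph{Step 2: the height of the ambient space.} By Lemma \ref{lem:immersion}, the $F_j$ identify $\cP$ with an open subscheme of its closure $\bar\cP\subset\mathbb P^J_\Z$. Let $\mathrm{ht}$ denote the height of cycles for $\cO(1)$ with the Fubini--Study metric. This hermitian line bundle is nef. The arithmetic Hilbert--Samuel formula \cite[Theorem A]{Mo} therefore gives
\[\log\#\{\sigma\in H^0(\bar\cP,\cO(m)):\|\sigma\|_{\sup}\le1\}=\frac{\mathrm{ht}(\bar\cP)}{(n+1)!}m^{n+1}+o(m^{n+1}).\]
For large $m$, such a section $\sigma$ is the restriction of a form with integer coefficients. It is determined by the function $G=\sigma(fF_0,\dots,fF_J)$, which is integral and satisfies $|G|\le e^{2\kappa m}$ on $\mathcal K$.

By Lemma \ref{lem:Sturm}, $G$ is in turn determined by its coefficients with $S\ge0$ and $\tr S\le\Lambda\kappa m$. These are at most $(3\Lambda\kappa m)^n$ integers. Integration over $\mathcal K$ bounds each of them by $e^{\pi\tr S/8}e^{2\kappa m}\le e^{3\Lambda\kappa m}$. Hence
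\[\mathrm{ht}(\bar\cP)\le(n+1)!\,(3\Lambda\kappa)^{n+1}\le\exp(O(g^{10})).\]

\emph{Step 3: B\'ezout's inequality.} We recall three properties of heights \cite{BGS}. Effective cycles have non-negative height. An integral subscheme of characteristic $p$ has height at least $\log p$. Proper intersection with a coordinate hyperplane does not increase the height, since coordinates have norm at most $1$.

Let $\Pi$ be the intersection of the coordinate hyperplanes that correspond to equations of $\cH$. Start with $\bar\cP$. Whenever a component of the current cycle is not contained in $\Pi$, replace it by its intersection with one of these hyperplanes not containing it. The process ends with a sum of effective cycles whose support is $\bar\cP\cap\Pi$ and whose total height is at most $\mathrm{ht}(\bar\cP)$. The closure of every component of $\cH$ occurs in this sum, and the proposition follows.
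\end{proof}

Let $\Delta_g$ be the product of the primes in Proposition \ref{prop:vertical} for all $8^g$ choices of $a_0$, multiplied by $\ell\cdot T!$ and by the primes dividing the discriminant or the leading coefficient of $\delta$. Then
\begin{equation}\label{eq:Delta}
\log\Delta_g\le\exp(O(g^{10})).
\end{equation}

\begin{theorem}\label{thm:lift}
Let $p\nmid\Delta_g$ and $k=\bar{\mathbb F}_p$. Let $B\to U_{0,k}$ be $C_0$-bounded of dimension $g$. Then there are a discrete valuation ring $R$ finite over $W(k)$, a finite \'etale cover $\cY\to U_{0,R}$ with geometrically connected fibres, and an abelian scheme $\tilde B$ on the generic fibre of $\cY$, with the following property. The sheaf $H^1(\tilde B,\Ql)$ extends to a lisse sheaf on $\cY$ whose restriction to $\cY_k$ is the pullback of $H^1(B,\Ql)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a point of $\cH$.} Let $Y_1$ be a connected component of $U_{0,k}\times_{\mathcal A_g}M$. Choose a point of $Y_1$ above $t=0$, and choose $a_0$ with $\theta_{a_0}\ne0$ there. The frame of $B$ gives a point $z\in\cP(k)$ together with a trajectory.

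Suitable powers $\theta_a^{2j}$ are modular forms of weight $j$. By Koecher's principle \cite[V.1]{FC} they are regular at points of semistable reduction. So the degree of the theta null map on a curve of semistable reduction is at most half the degree of the Hodge bundle. It follows that $t$ and all the $\phi_c$ with $c_a\in k$ have degree at most $d$ on the compactification of $Y_1$. Each pair $(t,\phi_c)$ thus satisfies a non-zero polynomial of bidegree at most $(d,d)$. By \eqref{eq:Taylor}, and because $k$ is infinite, $z\in\cH(k)$.

\emph{Step 2: an algebraic trajectory in characteristic zero.} As $p\nmid\Delta_g$, the point $z$ lies on a component of $\cH$ that is flat over $\Z$. So it lifts to $\cH(R)$ for some $R$ finite over $W(k)$. Let $L$ be the fraction field of $R$, and embed it in $\CC$. Let $\tilde\phi_a\in L[[t]]$ be the value of $\phi_a$ on the trajectory of the lifted point. Since $p>T$, equation \eqref{eq:Taylor} shows that the first $T$ coefficients of $\tilde\phi_a$ lie in $R$ and reduce to those of $\phi_a|_{Y_1}$.

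By the definition of $\cH$ and Lemma \ref{lem:mult}, each pair $(t,\tilde\phi_c)$ with $c_a\in L$ satisfies a non-zero polynomial of bidegree at most $(d,d)$. By the primitive element theorem, the $\tilde\phi_a$ generate an extension $\mathcal F\subset L((t))$ of $L(t)$ of degree at most $d$. They define a point of $M(\mathcal F)$, and hence an abelian variety $\tilde B$ over $\mathcal F$. Let $Y$ be the normalization of $U_{0,L}$ in $\mathcal F$. It is geometrically connected.

\emph{Step 3: no new singularities appear.} Consider the trivial bundle with connection $\Omega\,dt$, where $\Omega$ is the lifted matrix. The span of the first $g$ basis vectors defines a holomorphic map $\Psi$ from the universal cover of $U_0(\CC)$ to the compact dual of $\fH_g$. Near $t=0$, with a suitable marking, this is the period map of $\tilde B$. By analytic continuation, $\Psi$ takes values in $\fH_g$ outside a discrete set.

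In the Harish-Chandra realization $\fH_g$ is a bounded convex domain, so the mean value property shows that $\Psi$ takes values in $\fH_g$ everywhere. Thus the $\tilde\phi_a=\phi_a\circ\Psi$ are meromorphic on the universal cover. Consequently $Y\to U_{0,L}$ is \'etale, and $\tilde B$ extends to an abelian scheme over $Y$.

\emph{Step 4: the reduction.} Since $p>d$, covers of degree at most $d$ have monodromy of order prime to $p$. By specialization of the prime-to-$p$ fundamental group \cite[XIII]{SGA1}, there is a Galois \'etale cover $\cY\to U_{0,R}$ each of whose geometric fibres is the compositum of all connected \'etale covers of degree at most $d$. Its special fibre dominates $Y_1$. After enlarging $R$, its generic fibre dominates $Y$. Regard the $\phi_a|_{Y_1}$ as functions on $\cY_k$.

Let $c$ have entries in $R$, with reduction $\bar c$. Let $P_c\in R[t,y]$ be the minimal equation of $\tilde\phi_c$, scaled to have non-zero reduction $\bar P_c$. The function $\bar P_c(t,\phi_{\bar c})$ on $Y_1$ has at most $2d^2$ poles and a zero of order at least $T$. It is therefore zero. By Gauss's lemma, $\phi_{\bar c}$ is the reduction of a root of $P_c$. In other words, for some $L(t)$-embedding $\sigma\colon\mathcal F\to L(\cY)$, the function $\sigma\tilde\phi_c$ is regular at the generic point of $\cY_k$ and reduces to $\phi_{\bar c}$.

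For fixed $\sigma$, the vectors $c$ with this property form an $R$-submodule. Since $k$ is infinite, a finite free $R$-module is not a finite union of proper submodules. So one $\sigma$ works for all $c$. Pull $\tilde B$ back along this $\sigma$. As the $\phi_a$ define an immersion of $M_0$, the pullback has good reduction at the generic point of $\cY_k$, and its reduction is the pullback of $B$. By purity of the branch locus, its cohomology extends to a lisse sheaf on $\cY$.
\end{proof}

\section{The proofs}

We first show that it is enough to establish a geometric statement:
\begin{itemize}
\item[$(*)$] for some embedding $K\subset\CC$, the sheaf $\bL$ comes from an abelian scheme over a dense open subset of $U_\CC$.
\end{itemize}
We use Henniart's theorem \cite{He}. It says that an abelian semisimple $\ell$-adic representation of the Galois group of a number field, whose Frobenius polynomials have coefficients in one number field, is locally algebraic.

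\begin{lemma}\label{lem:descent}
Statement $(*)$ implies the conclusion of Theorem \ref{thm:general}. If in addition $\bL$ has cyclotomic determinant and satisfies \textup{(T)} or \textup{(M)}, then $\bL$ comes from an abelian scheme over $U$.
\end{lemma}

\begin{proof}
The first part follows the method of Corlette and Simpson \cite{CS}. Identify $\Ql$ with $\CC$, and let $V$ be the topological local system underlying $\bL$. By $(*)$, its traces are algebraic integers in a number field. By \cite[1.13]{De87}, each Galois conjugate of $V$ underlies a polarized complex variation of Hodge structure, unique up to shift. This variation either is unitary or has types $(1,0)$ and $(0,1)$. Complex conjugation takes each conjugate to its dual, so the trace field is totally real or CM. A cyclotomic extension splits the Brauer obstruction, so $V$ is defined over a CM field $E'$. It carries a flat hermitian form over $E'$.

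In each complex conjugate pair of unitary factors, give one member type $(1,0)$ and the other type $(0,1)$. Together with the remaining factors, this makes $V$ a rational variation of weight one with an invariant lattice. It is polarized by the trace of a purely imaginary multiple of the hermitian form, chosen by weak approximation to have the right signs. We obtain an abelian scheme $A$ with an action of $E'$ up to isogeny. It extends over $U_\CC$ because its monodromy does.

Spreading out and specializing preserves geometric monodromy, so we may take $A$ and the action to be defined over $U_{K'}$ for a finite extension $K'/K$. One $E'$-eigenspace of $H^1(A)$ is geometrically isomorphic to $\bL$. By Schur's lemma it is $\bL\otimes\chi$ for a character $\chi$.

Now let the determinant be cyclotomic. It suffices to show that $\chi$ has finite order, since we can then trivialize it and take a Weil restriction to $U$.

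Assume (M), and pass to a finite extension of the local field at the cusp over which $A$ is semistable. The image of the logarithm of monodromy on $\bL$ is a line on which the decomposition group acts by a character $\psi$, and the quotient is $\psi(-1)$. Hence $\psi^2=1$. The corresponding line $\psi\chi$ lies in the weight zero part of $H^1(A)$, where the action factors through a finite group. So $\chi$ has finite order.

Assume (T). For a prime of $K'$ of large norm $q$, Deligne's theorem gives $\sum_x\tr(F_x)^2=q^2+O(q^{3/2})$, the sum being over the rational points of the fibre. So some trace is non-zero. Comparing the traces of $\bL$ and $\bL\otimes\chi$ there shows that almost all Frobenius values of $\chi$ lie in one number field. Thus $\chi$ is locally algebraic. Normalize Hodge--Tate weights so that $\Ql(-1)$ has weight $1$. The character $\chi^2(-1)$ is the determinant of a rank $2$ summand of $H^1(A)$, so each weight $j\in\Z$ of $\chi$ satisfies $0\le2j+1\le2$. All the weights vanish, and $\chi$ has finite order.
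\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
We prove $(*)$. If the geometric monodromy is finite, take the Weil restriction of a constant elliptic curve from a trivializing cover. Assume from now on that it is infinite. We look for an abelian prime $\p\nmid N$ such that
\begin{equation}\label{eq:good}
p\nmid\Delta_g\quad\text{for all }2\le g\le C_0h_\p.
\end{equation}
For the primes in (a), estimate \eqref{eq:Delta} gives $\log\Delta_g\le\exp(O((\log\log p)^{10/11}))$ in this range. This is less than $\log p$ for large $p$, so \eqref{eq:good} holds.

Assume (b). The number of closed points with $q_x\le Z$ has order $Z^2/\log Z$, and $q_x$ is prime for all but $O(Z^{3/2})$ of them. So there is $\epsilon>0$ such that the following holds for arbitrarily large $Z$. There are $\gg Z/\log Z$ abelian primes of prime norm $p\le Z$ for which a proportion at least $\epsilon$ of the rational points satisfy $[\Q(u_x):\Q]\le(\log Z)^{1/11}$. By Lemma \ref{lem:average}, all but boundedly many of these primes have
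\[h_\p\le2\epsilon^{-1}(\log Z)^{1/11}.\]
By \eqref{eq:Delta}, the relevant integers $\Delta_g$ have in total at most $\exp(O((\log Z)^{10/11}))=Z^{o(1)}$ prime factors. Hence one of our primes satisfies \eqref{eq:good}.

At such a prime, apply Lemma \ref{lem:charp} and then Theorem \ref{thm:lift}. We obtain two lisse sheaves on $\cY$, the pullback of $t_*\cL$ and the extension of $H^1(\tilde B)$. On $\cY_k$ the first is a summand of the second. Both are tame along the boundary, since $R$ has generic characteristic zero. So the homomorphisms between them are the same on the two geometric fibres \cite[XIII]{SGA1}, and $t_*\bL$ is a summand of $H^1(\tilde B)$ on $\cY_\CC$.

On a common cover of $\cY_\CC$ and $U'_\CC$, the sheaf $\bL$ is a summand of the pullback of $t_*\bL$. Weil restriction to a dense open subset of $U_\CC$ now gives $(*)$, and Lemma \ref{lem:descent} finishes the proof.
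\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:primes}, conditions (T$'$) and (M) imply (b), while (T) and (M$'$) imply (a). In both cases the preceding proof gives $(*)$, and the second part of Lemma \ref{lem:descent} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:real}]
(1) Suppose that (M$'$) fails at $y$. The decomposition group then acts through a torus, so it commutes with the local monodromy $\gamma$, which has some finite order $j$. It also conjugates $\gamma$ according to the cyclotomic character. Hence $K(y)$ contains the $j$th roots of unity, and $j\le2$. Since $\det\gamma=1$, this makes $\gamma$ scalar, a contradiction.

(2) As above, we may assume that the geometric monodromy is infinite, and it suffices to find infinitely many abelian primes. The hyperelliptic involution $\iota$ fixes the isomorphism class of every irreducible $\mathrm{SL}_2$-local system on a curve of genus $2$ \cite[\S10]{Go}. Choose a geometric isomorphism $\alpha\colon\iota^*\bL\to\bL$ with $\alpha\circ\iota^*\alpha=1$. The geometric image in $\mathrm{PGL}_2$ has trivial centralizer, so the projective representation of $\pi_1(X)$ extends uniquely to the fundamental group of the orbifold $[X/\iota]$.

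The determinant of $\alpha$ is constant. If $\alpha_y$ were scalar, then $\alpha$ would be scalar at all six Weierstrass points. The geometric projective representation would then descend to $\mathbb P^1$, which is impossible. So $\alpha_y$ has two eigenlines, and $\mathrm{Gal}(\bar K/K(y))$ permutes them.

If it preserved both, Henniart's theorem would give an algebraic Hecke character of $K(y)$ of weight one. A field with no CM subfield has no such character. Thus Frobenius exchanges the lines at infinitely many primes. At each of them, the projective representation over the function field of the reduction of $X/\iota$ is irreducible on the decomposition group at $y$. Tate's theorem that $H^2(F,\Q/\Z)=0$ for a global field $F$ lifts it to a linear representation with determinant of finite order. Theorem \ref{thm:Drinfeld} applies to a constant twist, so the prime is abelian.
\end{proof}

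\appendix
\section{Semistable lattices and the proof of Proposition \ref{prop:isogeny}}

The use of Langer's semistable reduction method in this context comes from the appendix of \cite{KYZ}. The local calculation below is a form of Griffiths transversality, in the spirit of Drinfeld and Kedlaya \cite{DK}.

\begin{proof}[Proof of Proposition \ref{prop:isogeny}]
We may assume that $\cO_E$ acts on $A$. Evaluate its logarithmic Dieudonn\'e crystal on a lift $\mathcal C$ of $C$. Fix $v\mid p$, with ramification index $e$, residue degree $f$ and uniformizer $\varpi$. Write $\cO_{E_v}\otimes_{\Z_p}W(k)=\prod_{i\in\Z/f}W_i$. The $v$-part of the crystal is a sum of rank $2$ bundles $\cN_i^0$ with logarithmic connection on the surfaces $\mathcal C_{W_i}$.

A \emph{lattice} of index $i$ is a $\nabla$-stable vector bundle on $\mathcal C_{W_i}$ with the same generic fibre as $\cN_i^0$. Let $\cO_i$ be the completed local ring at the generic point of the special fibre. Since $\mathcal C_{W_i}$ is a regular surface, lattices correspond to $\nabla$-stable $\cO_i$-lattices. Their homothety classes are vertices of the tree of $\mathrm{PGL}_2(\cO_i[1/p])$.

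Frobenius takes a lattice $\cN$ of index $i-1$ to a lattice $\Phi\cN$ of index $i$. Its reduction modulo $\varpi$ is $\mathrm{Fr}^*\bar\cN$, where $\bar\cN=\cN/\varpi$. The map $\Phi$ preserves distances. Because we started with a Dieudonn\'e crystal,
\begin{equation}\label{eq:distance}
\mathrm{dist}(\Phi\cN^0_{i-1},\cN^0_i)\le e.
\end{equation}

The residues are nilpotent, so the generic fibre and all of its horizontal subbundles have degree $0$. In particular $\deg\bar\cN=0$. Call $\cN$ \emph{semistable} if $\bar\cN$ has no horizontal line subbundle of positive degree. Langer's extension of Langton's theorem \cite[Theorem 5.1]{Lan} says that a connection with semistable generic fibre has a model with semistable special fibre. So semistable lattices exist.

A horizontal line subbundle $L\subset\bar\cN$ determines a neighbouring lattice, namely its preimage in $\cN$. The reduction of this neighbour is an extension of $L$ by $\bar\cN/L$. If $\deg L=0$, the neighbour is therefore semistable.

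For each $i$, choose a semistable lattice $\cN_i$ at minimal distance from $\cN_i^0$. We claim that
\[d_i:=\mathrm{dist}(\Phi\cN_{i-1},\cN_i)\le e.\]
Suppose that $d_i>e$. Multiply $\Phi\cN_{i-1}$ by the power of $\varpi$ that places it in $\cN_i$ but not in $\varpi\cN_i$. This gives a horizontal map $\mathrm{Fr}^*\bar\cN_{i-1}\to\bar\cN_i$ of rank one. By Cartier descent its kernel is $\mathrm{Fr}^*L$ for a line subbundle $L$. The saturation $L'$ of its image is horizontal, and
\begin{equation}\label{eq:degrees}
0\ge\deg L'\ge-p\deg L.
\end{equation}
The lines $\mathrm{Fr}^*L$ and $L'$ determine the first and last edges of the path from $\Phi\cN_{i-1}$ to $\cN_i$.

We show that $L$ is horizontal. Choose a coordinate $z$ and a Frobenius lift $\varphi\colon\cO_{i-1}\to\cO_i$ with $\varphi(z)=z^p$ and $\varphi(\varpi)=\varpi$. Choose a basis $e_1,e_2$ of $\cN_{i-1}$ over $\cO_{i-1}$ with $e_1$ lifting $L$. Let $\lambda$ be the coefficient of $e_2$ in $\nabla_{d/dz}e_1$. Since $d_i>e$, the kernel of our map modulo $\varpi^{e+1}$ is free of rank one. It is generated by $\varphi^*e_1+y\varphi^*e_2$ for some $y\in\varpi\cO_i$. This kernel is horizontal, so
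\[y'+pz^{p-1}\varphi(\lambda)\equiv0\pmod{\varpi^{e+1}}.\]
Write $y=\sum_{j=0}^{p-1}\varphi(y_j)z^j$ with $y_j\in\varpi\cO_{i-1}$. In the basis $1,z,\dots,z^{p-1}$ of $\cO_i$ over $\varphi(\cO_{i-1})$, the last coefficient of the left side is $p\,\varphi(y_0'+\lambda)$. Hence $\varpi\mid\lambda$, and $L$ is horizontal.

Semistability now gives $\deg L\le0$, and \eqref{eq:degrees} forces $\deg L=\deg L'=0$. The neighbours determined by $L$ and $L'$ are thus semistable. By minimality, they are farther from $\cN^0_{i-1}$ and $\cN_i^0$ than $\cN_{i-1}$ and $\cN_i$ are. So the path from $\Phi\cN^0_{i-1}$ to $\cN_i^0$ contains the path from $\Phi\cN_{i-1}$ to $\cN_i$. This contradicts \eqref{eq:distance} and proves the claim.

Let $\varpi^{a_i}$ and $\varpi^{a_i+d_i}$ be the elementary divisors of $\Phi\cN_{i-1}$ relative to $\cN_i$. The sum $\sum(2a_i+d_i)$ does not depend on the lattices. For the $\cN_i^0$ it is the dimension $ef$ of the $v$-divisible group. Hence $\sum a_i=\frac12\sum(e-d_i)$. Rescaling the $\cN_i$ changes $(a_i)$ by an arbitrary integer vector with sum zero, so we can arrange that $0\le a_i\le e-d_i$ for all $i$. Then
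\[p\cN_i\subset\Phi\cN_{i-1}\subset\cN_i.\]

Doing this for every $v$ gives a Dieudonn\'e crystal on $C\setminus Z$ isogenous to that of $A$. By de Jong's equivalence \cite{dJ} it belongs to a $p$-divisible group isogenous to $A[p^\infty]$, and so to an abelian scheme isogenous to $A$. Lattices are determined at the generic point of the special fibre, so the logarithmic crystal of this abelian scheme is the sum of the $\cN_i$. Its reduction modulo $p$ is a successive extension of the $\bar\cN_i$.

Finally, a line subbundle $L\subset\bar\cN_i$ of positive degree is not horizontal. The connection gives a non-zero map $L\to(\bar\cN_i/L)\otimes\Omega^1_C(Z)$, and therefore $\deg L\le\mu$.
\end{proof}

\end{document}
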